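\documentclass[10pt,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\rr}{\mathbf r}
\newcommand{\qq}{\mathbf q}
\newcommand{\LL}{\mathcal L}
\newcommand{\tg}{\tilde\gamma}

\begin{document}

\title{Weak impurities strengthen the Gor'kov and Melik-Barkhudarov correction
in balanced and imbalanced Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gor'kov and Melik-Barkhudarov (GMB) correction to pairing in a dilute
three-dimensional Fermi gas is calculated in the presence of weak, short-ranged
nonmagnetic impurities. All impurity self-energy and vertex corrections of first
order in $1/k_F\ell$ are kept, where $\ell$ is the mean free path. We find
$\ln(T_c^{\rm MF}/T_c)=\frac13\ln(4e)+\kappa/k_F\ell$, with $T_c^{\rm MF}$ the
mean-field transition temperature of the same disordered gas and
$\kappa=\pi(\frac{13}{12}+\frac{\pi^2}{16}-\frac43\ln2)\simeq2.44$. Impurities
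therefore strengthen the GMB correction, whereas a lifetime-broadened Lindhard
function predicts that they weaken it. We also obtain the initial slope of
$\ln T_c$ with disorder, including every term that does not vanish at weak
coupling, and show that the tricritical point and the Chandrasekhar-Clogston field
have the same slope. At unitarity we determine the leading logarithm of the shifts
of these phase boundaries.
\end{abstract}

\maketitle

\section{Introduction}

Every real superconductor contains impurities, and in ultracold atomic gases they
can be added in a controlled way. The usual guide to their effect is Anderson's
theorem: nonmagnetic scattering leaves the transition temperature $T_c$ of an
$s$-wave superfluid unchanged, provided that the order parameter stays uniform and
the pairing interaction is unaffected~\cite{Anderson}. Both conditions fail at
first order in $1/k_F\ell$, where $k_F$ is the Fermi momentum and $\ell$ the mean
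free path.

The dilute Fermi gas is a good place to study this failure, because its pairing
interaction can be calculated from the scattering length $a<0$ alone. Gor'kov and
Melik-Barkhudarov (GMB) showed that particle-hole fluctuations of the medium lower
$T_c$ from its mean-field (MF) value by the factor $e^{\bar L_0}=(4e)^{1/3}$, however
weak the attraction~\cite{GMB,Heiselberg}. In the clean gas this induced
interaction has been followed through the BCS-BEC crossover~\cite{Pisani} and has
recently been revisited with effective theories~\cite{Taillat,Beane}. With
imbalanced spin populations it also lowers the tricritical point~\cite{YuYin}, below
which the transition is of first order. The first-order line ends at zero
temperature at the Chandrasekhar-Clogston (CC) limit~\cite{CC,Sarma}.

Caldas, Rufo and Griffith~\cite{CRG} asked how impurities modify the induced
interaction itself. They inserted a finite lifetime into the Lindhard function and
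concluded that impurities suppress the GMB correction. That prescription omits the
impurity vertex corrections, which are of the same order as the terms it keeps.

Other studies of weak disorder leave out the induced interaction. Zhitomirsky and
Walker~\cite{ZW} showed that spatial variations of the gap raise $\ln T_c$ by
$\pi/(\lambda k_F\ell)$, to leading order in the BCS coupling $\lambda$. Antonenko
and Skvortsov~\cite{AS} found a relative correction of order $1/k_F\ell$ to a
repulsive coupling in the Cooper channel. Disorder in the BCS-BEC crossover has been
treated with particle-particle fluctuations only~\cite{Orso,Han,Palestini,Iskin}.
The effect of impurities on the GMB correction is of order $\lambda^0/k_F\ell$, one
order beyond Ref.~\cite{ZW}. To our knowledge this order has not been calculated.

In this paper we calculate it completely. The main results are Eq.~(\ref{main1}),
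which shows that impurities \emph{strengthen} the GMB correction, and
Eq.~(\ref{main2}), which gives the full initial slope of $\ln T_c$. The method is
diagrammatic perturbation theory in $k_F|a|$ and $1/k_F\ell$, so the results have
the same status as the original GMB formula.

The text has the following structure. Section~\ref{model} defines the model and
selects the diagrams. Section~\ref{induced} evaluates the induced interaction with
impurities, and Section~\ref{balanced} the transition temperature.
Sections~\ref{tricritical} and~\ref{clogston} treat the tricritical point and the CC
limit, at weak coupling and at unitarity. Section~\ref{experiments} comments on
experiments and Section~\ref{conclusion} concludes. Two appendices contain the pair
susceptibility and the integrals.

\section{Model and basic definitions}
\label{model}

We set $\hbar=k_B=2m=1$ and take unit volume. The Hamiltonian is
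\begin{equation}
H=\sum_\sigma\int d^3r\,\psi_\sigma^\dagger\left[-\nabla^2+V(\rr)-\mu_\sigma\right]\psi_\sigma
+g\int d^3r\,\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow ,
\end{equation}
with $\mu_{\uparrow,\downarrow}=\mu\pm h$. The contact interaction is regularized in
the usual way, so that $g=8\pi a$. Unless stated otherwise the total density
$k_F^3/3\pi^2$ is held fixed, and $h=0$ until Section~\ref{tricritical}. The density
of states per spin and the dimensionless coupling are
\begin{equation}
N_0=\frac{k_F}{4\pi^2},\qquad \lambda=-gN_0=\frac{2k_F|a|}{\pi}\ll1 .
\end{equation}

The impurity potential has zero mean and an isotropic correlator
$\langle|V_\qq|^2\rangle=Ww(q)$, with $w(0)=1$. For Born scatterers of density $n_i$
and strength $u$, one has $W=n_iu^2$. The mean free path is $\ell=4\pi/W$ and the
half-width of a level is $\gamma=k_F/\ell$. The impurity parameter is thus
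\begin{equation}
\tg=\frac{\gamma}{E_F}=\frac1{k_F\ell}.
\end{equation}
The normalized real-space correlator $\hat w(r)$ is assumed smooth and rapidly
decaying. Its range is large compared with that of the interatomic force, and at
most of order $|a|$. We characterize it by a length $\bar r$ and a momentum
$\Lambda\sim1/\bar r$,
\begin{equation}
\bar r=\int d^3r\,r\,\hat w(r)=\frac4\pi\int_0^\infty\frac{1-w(q)}{q^2}\,dq,\qquad
\int_{q_0}^\infty\frac{w(q)}q\,dq\;\to\;\ln\frac{\Lambda}{q_0}\quad(q_0\to0).
\label{range}
\end{equation}
Since $k_F\bar r=O(\lambda)$, we may put $w=1$ in any convergent integral of order
$\lambda^0$. Throughout, $O(\lambda)$ allows for factors of $\ln(\Lambda/k_F)$.

With $x=q/2k_F$, define
\begin{equation}
F(x)=\ln\left|\frac{1+x}{1-x}\right|,\qquad
L(x)=\frac12+\frac{1-x^2}{4x}F(x),\qquad
\bar L_0=\int_0^12xL(x)\,dx=\frac{1+2\ln2}3 .
\end{equation}
Here $L$ is the static Lindhard function. A fermion feels $V$ together with the
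Hartree potential of the opposite spin. The uniform part of the latter is absorbed
into $\mu$, and the remaining potential is
\begin{equation}
U_\qq=V_\qq\left[1+\lambda L(x)+O(\lambda^2)\right].
\label{hartree}
\end{equation}
Let $\hat\xi=-\nabla^2+U-\mu$, $\hat\rho=\delta(\hat\xi)$ and
$G(E)=(-\nabla^2+U-E-i0)^{-1}$. In the clean gas $G_0=e^{ipr}/4\pi r$, with
$p=\sqrt E$. A superscript $(n)$ will denote the order in $V$.

Let $K$ be the static inverse pair propagator of one impurity configuration, and
$K_0(q)$ its clean value. The transition is the zero-momentum pole of
$\langle K^{-1}\rangle$. To first order in $W$ it occurs when
\begin{equation}
K_0(0)+\langle K^{(2)}_{00}\rangle-\sum_{\qq\ne0}\frac{\langle|K^{(1)}_{\qq0}|^2\rangle}{K_0(q)}=0 .
\label{thouless}
\end{equation}
The last term describes the spatial variation of the order parameter. Critical
fluctuations, like all other effects suppressed by a power of $T_c/E_F$, are
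exponentially small in $1/\lambda$ and are dropped.

To select the diagrams, call a Cooper section a pair of fermion lines whose removal
separates the two ends of a diagram for $K$. A section attached to a uniform vertex
gives, for every impurity configuration,
\begin{equation}
\hat\phi=T\sum_{\omega}\frac1{\hat\xi^2+\omega^2}
=\frac{\tanh(\hat\xi/2T)}{2\hat\xi}=\LL\,\hat\rho+\hat\phi_{\rm reg},\qquad
\LL=\ln\frac{8e^{\gamma_E-2}E_F}{\pi T}.
\label{section}
\end{equation}
Here $\omega$ is a fermionic Matsubara frequency, $\gamma_E$ is Euler's constant, and
$\hat\phi_{\rm reg}$ is independent of $T$. This is Anderson's argument: terms of order
$\gamma/T$ cancel, and a section supplies at most one factor $\LL\simeq1/\lambda$.
The same cancellation holds between isotropic vertices, since these are constant on
the Fermi surface.

A diagram with $n$ internal interactions and $j$ sections is therefore at most of
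order $N_0\lambda^{n-j}$. Neighboring sections in $K$ are separated by irreducible
vertices of at least second order, so $n\ge2(j-1)$. Only three cases survive as
$\lambda\to0$. They are the bare bubble $(n,j)=(0,1)$, its Hartree correction
$(1,1)$, and the crossed GMB diagram $(2,2)$. Hence
\begin{equation}
K=\frac{N_0}{\lambda}-\chi+X+O(\lambda N_0),
\label{kernel}
\end{equation}
where $\chi$ is the regularized particle-particle bubble in the potential $U$ and
$X$ is the GMB diagram. The derivative of the remainder with respect to $\ln T$ has
one logarithm fewer, and is $O(\lambda^2N_0)$.

\section{The induced interaction in the presence of impurities}
\label{induced}

The diagram $X$ has two interaction vertices, at $\rr$ and $\rr'$. They are joined by
two Cooper sections and one particle-hole bubble. The coefficient of $\LL^2$ comes
from low frequencies in both sections, where the bubble is static.
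Equation~(\ref{section}) then gives
\begin{equation}
\langle X_{00}\rangle=N_0\lambda^2\LL^2\,I,\qquad
I=\frac1{N_0^3}\int d^3r'\,\big\langle\rho(\rr,\rr')^2\,\Pi(\rr,\rr')\big\rangle ,
\label{Idef}
\end{equation}
where the static polarization function of the given configuration is
\begin{equation}
\Pi(\rr,\rr')=\frac1\pi\,{\rm Im}\int_{-\infty}^\mu dE\,G(\rr,\rr';E)^2 ,
\end{equation}
and $\rho={\rm Im}\,G(\mu)/\pi$. In this diagram we may set $U=V$ and $w=1$.

For the rest of this section $k_F=1$ and $r=|\rr-\rr'|$. Without impurities,
\begin{equation}
\rho=N_0\frac{\sin r}{r},\qquad \Pi=N_0\frac{S(2r)}{4\pi r^2},\qquad
S(y)=\int_0^12p\sin(py)\,dp ,
\end{equation}
and $I=\int_0^\infty dr\,r^{-2}\sin^2 r\,S(2r)=\bar L_0$, which is the GMB result.

\medskip\noindent{\bf Impurity lines}\medskip

All four propagators in Eq.~(\ref{Idef}) connect the same two points, so only two
averages are needed. First let both ends of the impurity line lie on one propagator.
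The insertion is $WG_0(r\to0)=E_0+ip/\ell$. The real constant $E_0$ shifts the bottom
of the band and is absorbed into $\mu$. The convolution of $G_0$ with itself is
$\partial_EG_0=(ir/2p)G_0$, so
\begin{equation}
\langle G^{(2)}\rangle=-\frac r{2\ell}\,G_0 .
\label{rule1}
\end{equation}

Next let the line join two propagators. An impurity at distances $r_1$ and $r_2$ from
the two vertices contributes $-Ve^{ip(r_1+r_2)}/(16\pi^2r_1r_2)$ to $G^{(1)}$. The
volume element for its position is $(2\pi/r)\,r_1r_2\,dr_1dr_2$. Put $r_1+r_2=rt$ and
$r_1-r_2=r\eta$, so that $dr_1dr_2/r_1r_2=2\,dt\,d\eta/(t^2-\eta^2)$. Integrating over
$-1<\eta<1$ gives
\begin{equation}
\langle G^{(1)}_pG^{(1)}_{p'}\rangle=\frac r\ell\int_1^\infty\frac{dt}{t}F(t)\,
\frac{e^{iprt}}{4\pi r}\,\frac{e^{ip'rt}}{4\pi r}.
\label{rule2}
\end{equation}
This holds for either sign of $p$ and $p'$, and hence also for imaginary parts. The
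impurity line simply stretches both phases by the factor $t$. We shall need
\begin{equation}
\int_1^\infty\frac{F(t)}{t}\,dt=\frac{\pi^2}4,\qquad
\int_1^\infty\frac{F(t)}{t^3}\,dt=1,\qquad
\int_1^\infty\frac{F(t)}{(1+t)^2}\,dt=\frac12 .
\label{three}
\end{equation}
The first two follow from $F=2\sum_{n\ge0}t^{-2n-1}/(2n+1)$, and the third from the
substitution $v=(t-1)/(t+1)$.

\medskip\noindent{\bf The polarization function alone}\medskip

It is instructive to apply these rules to $\Pi$ by itself. Using
$\int_0^\infty dr\,\sin(2xr)S(2rt)=\pi x\,\theta(t-x)/2t^2$, we find
\begin{equation}
\frac{\langle\Pi(q)\rangle}{N_0}=L(x)+\frac{\pi\tg}4
\left[-\theta(1-x)+\int_{\max(1,x)}^\infty\frac{F(t)}{t^3}\,dt\right].
\label{bubble}
\end{equation}
The first term in the bracket is the lifetime effect and the second is the vertex
correction. By Eq.~(\ref{three}) they cancel for all $q<2k_F$, which is the whole
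range that enters the Fermi-surface average.

At $q=0$ the cancellation is required by the compressibility sum rule, because the
mean density of states does not change at this order (Appendix~\ref{appA}). This is a
check of Eqs.~(\ref{rule1}) and~(\ref{rule2}). By contrast, the broadened Lindhard
function of Ref.~\cite{CRG} vanishes as $q\to0$ for every $\tg>0$. Such a violation of
particle conservation is a known defect of the substitution
$\omega\to\omega+i\gamma$~\cite{Mermin}. That function expands as
$L(x)-\pi\tg/8x$, so it changes $\bar L_0$ by $-\pi\tg/4$. This equals the average of
the lifetime term in Eq.~(\ref{bubble}), which the vertex correction removes.

\medskip\noindent{\bf The complete diagram}\medskip

The pair and the particle-hole excitation scatter from the same impurities, so the
average in Eq.~(\ref{Idef}) does not factorize. There are four self-energy insertions
and six ways to join two propagators. Writing $I=\bar L_0+I_1\tg$, we have
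\begin{equation}
I_1=-2J(1,1,2)+\int_1^\infty\frac{dt}tF(t)\,\big[J(1,1,2t)+J(t,t,2)+4J(1,t,1+t)\big],
\label{I1}
\end{equation}
where
\begin{equation}
J(b_1,b_2,b_3)=\int_0^\infty\frac{dr}{r}\,\sin(b_1r)\sin(b_2r)\,S(b_3r).
\end{equation}
In the three terms of the bracket the impurity line lies, respectively, inside the
bubble, between the two Cooper sections, and between a section and the bubble. The
integrals over $r$ and $t$ converge absolutely.

By the Dirichlet integral, $\int_0^\infty\sin(b_1r)\sin(b_2r)\sin(pb_3r)\,dr/r$ equals
$\pi/4$ if $|b_1-b_2|<pb_3<b_1+b_2$, and vanishes outside this interval. Integrating
with the weight $2p\,dp$ gives
\begin{equation}
J(1,1,2)=J(t,t,2)=\frac\pi4,\qquad J(1,1,2t)=\frac{\pi}{4t^2},\qquad
J(1,t,1+t)=\frac{\pi t}{(1+t)^2}.
\end{equation}
With Eq.~(\ref{three}), the terms of Eq.~(\ref{I1}) are, in order,
\begin{equation}
I_1=-\frac\pi2+\frac\pi4+\frac{\pi^3}{16}+2\pi=\frac{7\pi}4+\frac{\pi^3}{16}.
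\label{I1result}
\end{equation}
The largest term correlates the pair with the polarized medium. No modification of
the averaged Lindhard function contains it.

\section{Effects on the transition temperature of a balanced Fermi gas}
\label{balanced}

We now assemble Eq.~(\ref{thouless}). In the clean gas
\begin{equation}
K_0(0)=N_0\left[\frac1\lambda-\LL+\lambda^2\LL^2\bar L_0\right].
\end{equation}
At the clean transition, therefore,
\begin{equation}
\LL=\frac1\lambda+\bar L_0+O(\lambda),\qquad
\frac{\partial K_0(0)}{\partial\ln T}=N_0\left[1-2\lambda\bar L_0+O(\lambda^2)\right].
\label{clean}
\end{equation}
The term $2\lambda\bar L_0$ must be kept, because it multiplies a shift of order
$\tg/\lambda$.

The required parts of the bubble are derived in Appendix~\ref{appA}:
\begin{align}
\chi^{(1)}_{\qq0}&=-\frac{U_\qq}{8\pi^2q}\,\big[\LL F(x)+s(x)\big],&
s(x)&=\frac{\pi^2}2\theta(x-1)+\int_0^1\frac{2u\,du}{1-u^2}\big[F(x/u)-uF(x)\big],
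\label{chi1}\\
\chi_0(q)&=-N_0P(x),&
P(x)&=1+(x^2-1)\int_1^\infty\frac{dc}{x^2+c^2-1},
\label{chi0}\\
\langle\chi^{(2)}_{00}\rangle&=N_0\tg A,&
A&=-\frac\pi2-\frac{2k_F\bar r}{3\lambda}-\frac\pi3 .
\label{chi2}
\end{align}

The diagram $X$ also contributes to $K^{(1)}_{\qq0}$. It keeps both logarithms only if
the potential acts in the section next to the vertex of momentum $\qq$. For any other
position that section carries a finite total momentum, and the result is $O(\lambda)$.
In the surviving term the rest of the diagram acts as an isotropic vertex, whose value
on the Fermi surface is $\lambda^2\LL\bar L_0$. Thus $X^{(1)}_{\qq0}$ equals
$\lambda^2\LL\bar L_0$ times the logarithmic part of $\chi^{(1)}_{\qq0}$. It replaces
$\LL$ in Eq.~(\ref{chi1}) by $\LL-\lambda^2\LL^2\bar L_0=1/\lambda$. At finite $q$ the
clean $X$ has no factor $\LL$ and is negligible. Consequently
\begin{equation}
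K^{(1)}_{\qq0}=\frac{U_\qq}{8\pi^2q}\left[\frac{F(x)}\lambda+s(x)\right],\qquad
K_0(q)=N_0\left[\frac1\lambda+P(x)\right].
\label{K1}
\end{equation}
The second formula fails for $q\lesssim T_c/k_F$, where $K_0\propto q^2$. That region
contributes an amount of order $\lambda^{-2}(T_c/E_F)^3$ to the slope and is omitted.

With Eq.~(\ref{hartree}), the sum in Eq.~(\ref{thouless}) equals $N_0\tg B$, where
\begin{equation}
B=\frac1\pi\int_0^\infty dx\,w\,(1+2\lambda L)\,\frac{(F/\lambda+s)^2}{1/\lambda+P}.
\end{equation}
The transition condition becomes
\begin{equation}
(1-2\lambda\bar L_0)\frac{d\ln T_c}{d\tg}=A+B-I_1,\qquad
\frac{d\ln T_c^{\rm MF}}{d\tg}=A+B .
\label{slopes}
\end{equation}
The second equation is obtained by dropping $X$. It refers to the
Hartree-Bogoliubov-de~Gennes theory of the same disordered gas. There $\LL=1/\lambda$,
so Eq.~(\ref{K1}) holds unchanged.

To evaluate $B$ we use the identity
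\begin{equation}
\frac{(F/\lambda+s)^2}{1/\lambda+P}=\frac{F^2}\lambda+\big(2Fs-F^2P\big)+\frac{(s-FP)^2}{1/\lambda+P}.
\label{split}
\end{equation}
At large $x$ one has $F=2/x+O(x^{-3})$, $s=\pi^2/2+O(x^{-3})$ and
$P=\pi x/2+O(x^{-1})$. Appendix~\ref{appB} shows that
\begin{gather}
\int_0^\infty F^2dx=\pi^2,\qquad \int_0^\infty LF^2dx=\frac{\pi^4}{16}-\frac{\pi^2}4,
\label{int1}\\
\frac1\pi\int_0^Y\big(2Fs-F^2P\big)dx=2(\pi-1)\ln Y+b_0+o(1)\qquad(Y\to\infty),
\label{int2}\\
b_0=\frac{5\pi}2-3-2(\pi+1)\ln2-\pi\beta(2)+\frac72\zeta(3),
\end{gather}
where $\beta(2)=0.915965\ldots$ is Catalan's constant.

In the first term of Eq.~(\ref{split}) the form factor acts only on the tail
$F^2\simeq4/x^2$. By Eq.~(\ref{range}) it lowers $B$ by $2k_F\bar r/\lambda$. The
Hartree factor $2\lambda L$ also matters only in this term. In the second term the
form factor replaces $Y$ by $\Lambda/2k_F$. The third term is $O(\lambda)$ at fixed
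$x$, so its large-$x$ form, with $s-FP=\pi(\pi-2)/2$, may be used everywhere.
Altogether,
\begin{equation}
B=\frac{\pi-2k_F\bar r}{\lambda}+\frac{\pi^3}8-\frac\pi2
+2(\pi-1)\ln\frac\Lambda{2k_F}+b_0
+\frac{(\pi-2)^2}2\int_0^\infty\frac{w(q)\,dq}{q+2/|a|}+O(\lambda).
\label{B}
\end{equation}

\medskip\noindent{\bf The GMB factor}\medskip

Since $A+B\simeq\pi/\lambda$, the MF slope in Eq.~(\ref{slopes}) exceeds the true one by
$I_1-2\pi\bar L_0$. To first order in $\tg$, and for $\lambda\to0$, we obtain
\begin{equation}
\boxed{\;\ln\frac{T_c^{\rm MF}}{T_c}=\frac{1+2\ln2}3+\frac{\kappa}{k_F\ell},\qquad
\kappa=\pi\left(\frac{13}{12}+\frac{\pi^2}{16}-\frac43\ln2\right)=2.4378\ldots\;}
\label{main1}
\end{equation}
The coefficient is positive and independent of the shape of the impurity potential.
It replaces the value $-\pi/4$ that follows from Ref.~\cite{CRG}.

The subtraction of $2\pi\bar L_0$ has a simple meaning. By Eqs.~(\ref{chi1})
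and~(\ref{int1}), the local density of states has relative variance $\pi\tg$, which is
the known $C_0$ correlation of waves in random media~\cite{C0}. This multiplies the
direct attraction by $1+\pi\tg$. The GMB exponent is the induced repulsion divided by
the square of the direct attraction, namely $I/(1+\pi\tg)^2$.

\medskip\noindent{\bf The transition temperature}\medskip

Combining Eqs.~(\ref{chi2}), (\ref{B}) and~(\ref{main1}) gives
\begin{equation}
\boxed{\;\frac{d\ln T_c}{d\tg}\bigg|_{\tg=0}=\frac{\pi^2}{2k_F|a|}
+2(\pi-1)\ln\frac{\Lambda}{2k_F}
+\frac{(\pi-2)^2}{2}\int_0^\infty\frac{w(q)\,dq}{q+2/|a|}
-\frac{4\pi\bar r}{3|a|}+C+O(\lambda),\;}
\label{main2}
\end{equation}
with
\begin{equation}
C=\frac{\pi^3}{16}+\frac{\pi}{12}-3-2\left(1+\frac\pi3\right)\ln2-\pi\beta(2)+\frac72\zeta(3)
=-2.3087\ldots
\end{equation}
When the impurity range is much smaller than $|a|$, this reduces to
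\begin{equation}
\frac{d\ln T_c}{d\tg}\bigg|_{\tg=0}\simeq\frac{\pi^2}{2k_F|a|}+2(\pi-1)\ln\frac1{k_F|a|}
+\frac{\pi^2}2\ln\frac{\Lambda|a|}2+C .
\label{white}
\end{equation}
The first term, equal to $\pi/\lambda$, reproduces Ref.~\cite{ZW}. The others make up
the next order. Weak impurities do raise $T_c$, as Ref.~\cite{CRG} found. The cause is
the modulation of the order parameter, and the change of the GMB correction works
against it.

\section{Effects on the tricritical point of an imbalanced Fermi gas}
\label{tricritical}

As in Ref.~\cite{CRG}, we consider the normal phase and the superfluid that is uniform
on average. Fulde-Ferrell-Larkin-Ovchinnikov states are left aside.

\medskip\noindent{\bf Weak coupling}\medskip

Superfluidity requires $T$, $h$ and the gap to be at most of order $T_c$. Up to powers
of $T_c/E_F$, these scales enter only through Cooper sections of zero total momentum.
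Write the anomalous self-energy of one configuration as $\Delta+\hat\Delta'$. The
number $\Delta$ is its average over the exact states at the Fermi level, so that
${\rm Tr}(\hat\rho\hat\Delta')=0$.

For a constant $\Delta$, the Bogoliubov equations are diagonal in the eigenstates of
$\hat\xi$. The pair amplitude is $\Delta\hat\phi$, where now
\begin{equation}
\hat\phi=\frac{1-f(\hat E+h)-f(\hat E-h)}{2\hat E}
=\LL(T,h,\Delta)\,\hat\rho+\hat\phi_{\rm reg},\qquad \hat E=\sqrt{\hat\xi^2+\Delta^2},
\label{nonlinear}
\end{equation}
and $f$ is the Fermi function. The operator $\hat\phi_{\rm reg}$ is the same as in
Eq.~(\ref{section}), because the two functions of $\hat\xi$ differ appreciably only
within a shell of width $T_c$.

The response to $\hat\Delta'$ does not depend on $T$, $h$ or $\Delta$. For the
components of momentum $q\sim k_F$, this is because all these scales are negligible
compared with $k_Fq$. Terms nonlinear in those components are suppressed by powers of
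$\Delta/E_F$ for the same reason. For the uniform component we use the symmetry of the
response kernel. By Eq.~(\ref{nonlinear}), its only part sensitive to low energies is
$\partial_\Delta(\Delta\LL)\,{\rm Tr}(\hat\rho\hat\Delta')$, which vanishes.

The gap equation is therefore the homogeneous linear equation of
Section~\ref{balanced}, with $\LL$ replaced by $\LL(T,h,\Delta)$. It has a solution
when $\LL(T,h,\Delta)=\LL(T_c,0,0)$, that is,
\begin{equation}
\int_{-\infty}^\infty d\xi\left[\frac{1-f(E+h)-f(E-h)}{2E}-\frac{\tanh(\xi/2T_c)}{2\xi}\right]=0 .
\label{gap}
\end{equation}
This is the clean BCS equation, in which impurities and induced interactions appear
only through $T_c$. The spin-dependent Hartree field, omitted here, changes $h$ by a
relative amount $O(\lambda)$.

The tricritical point of Eq.~(\ref{gap}) lies at $T_t\simeq0.56\,T_c$ and
$h_t\simeq1.07\,T_c$~\cite{Sarma}. Hence
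\begin{equation}
\frac{d\ln T_t}{d\tg}=\frac{d\ln T_c}{d\tg}+O(\lambda),\qquad
\frac{d\ln h_t}{d\tg}=\frac{d\ln T_c}{d\tg}+O(\lambda).
\end{equation}
Equations~(\ref{main1}) and~(\ref{main2}) thus hold with $T_c$ replaced by $T_t$ or by
$h_t$.

\medskip\noindent{\bf Unitarity}\medskip

At unitarity there is no small coupling. The dependence on $\Lambda$ can nevertheless
be found when $\Lambda\gg k_F,1/|a|$. An impurity line of momentum $q$ far above these
scales drives the fermions far off shell, so its effect is a sum of local
operators~\cite{Braaten,Hofmann}. By dimensional analysis, an operator of scaling
dimension $d$ has a coefficient proportional to $W\int d^3q\,w\,q^{1-d}$. This grows
with $\Lambda$ only if $d\le4$. The number-conserving scalar operators of this kind are
the density, with $d=3$, and Tan's contact~\cite{Tan}, with $d=4$. The first shifts
$\mu$ and the second shifts $1/a$.

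The coefficients do not depend on the state. They can therefore be read from the
two-body problem in vacuum, where $K=-1/8\pi a-\chi$ is exact. Its large-$q$ limits
follow from Eqs.~(\ref{chi1}) and~(\ref{chi0}) as $k_F\to0$:
$K^{(1)}_{\qq0}=V_\qq/16q$ and $K_0(q)=q/16\pi$. The term
$\langle\chi^{(2)}_{00}\rangle$ has no logarithm, by Eq.~(\ref{G2expanded}). The
logarithmic part of Eq.~(\ref{thouless}) is then
\begin{equation}
-W\int\frac{d^3q}{(2\pi)^3}\,\frac{w}{(16q)^2}\,\frac{16\pi}{q}
=-\frac1{8\ell}\int\frac{w\,dq}{q}.
\end{equation}
Apart from the band shift, the range of the impurities thus enters only through
\begin{equation}
\frac1{a_{\rm eff}}=\frac1a+\frac\pi\ell\ln\frac\Lambda{k_F}.
\label{aeff}
\end{equation}
Pierce, Leyronas and Chevy~\cite{Pierce} found a logarithm proportional to the contact
in the energy of a single impurity. Equation~(\ref{aeff}) expresses the same effect for
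a finite density of static scatterers.

Now let $Q$ be any coordinate of the phase diagram, such as $T_c/E_F$, $T_t/E_F$ or
$h_t/E_F$. At any coupling, including unitarity,
\begin{equation}
\frac{dQ}{d\tg}\bigg|_{\tg=0}=\pi\,\frac{\partial Q_{\rm clean}}{\partial(1/k_Fa)}\,
\ln\frac\Lambda{k_F}+\text{a term finite as }\Lambda\to\infty .
\label{unitary}
\end{equation}
At weak coupling $\partial\ln T_c/\partial(1/k_Fa)=\pi/2$, and Eq.~(\ref{unitary})
returns the coefficient $\pi^2/2$ of Eq.~(\ref{white}). We have not calculated the
finite term at unitarity.

\section{Effects on the Chandrasekhar-Clogston limit}
\label{clogston}

\noindent{\bf Weak coupling}\medskip

The first-order line follows from a Maxwell construction on
$\delta n=n_\uparrow-n_\downarrow$ as a function of $h$, along the solutions of
Eq.~(\ref{gap}). In terms of the quasiparticles,
\begin{equation}
\delta n=\langle\rho(\rr,\rr)\rangle\int d\xi\,\big[f(E-h)-f(E+h)\big].
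\end{equation}
The prefactor is common to both phases and drops out of the construction. The line is
therefore the BCS one~\cite{CC,Sarma}. At $T=0$,
\begin{equation}
h_{CC}=\frac{\pi e^{-\gamma_E}}{\sqrt2}\,T_c\,[1+O(\lambda)] .
\end{equation}
Equations~(\ref{main1}) and~(\ref{main2}) hold for $h_{CC}$ as well. Weak impurities
raise the CC field, and they also increase the factor by which MF theory
overestimates it.

\medskip\noindent{\bf Unitarity}\medskip

Here we fix $\mu$, measured from the shifted bottom of the band. At the CC limit the
unpolarized superfluid (S) and the partially polarized normal phase (N) have equal
pressures $\mathcal P$. Tan's adiabatic relation~\cite{Tan} reads
$\partial\mathcal P/\partial(1/a)=\mathcal C/2\pi$ in our units, with $\mathcal C$ the
contact density. Also $\partial\mathcal P/\partial h=\delta n$. Keeping the pressures
equal under the shift~(\ref{aeff}) gives
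\begin{equation}
\delta h_{CC}=\frac1\ell\left[\frac{\mathcal C_S-\mathcal C_N}{2\,\delta n_N}\,
\ln\frac\Lambda{k_F}+O(k_F)\right].
\label{CCunitary}
\end{equation}
All quantities on the right are those of the two coexisting clean phases. No
approximation for their equations of state has been made.

The clean critical field grows toward the BEC side of the resonance~\cite{Navon}, which
means that $\mathcal C_S>\mathcal C_N$. Weak impurities of sufficiently short range
therefore raise $h_{CC}/\mu$ at unitarity. The lifetime approximation of
Ref.~\cite{CRG} has no such logarithm and predicts a decrease.

\section{Possible experiments with cold atoms}
\label{experiments}

Short-ranged static scatterers can be made by pinning atoms of a second species at
random sites of a deep optical lattice~\cite{Gavish}. For weak interspecies scattering,
$w(q)$ is the squared form factor of the on-site density. The lattice depth then sets
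$\Lambda$ and $\bar r$, while the filling and the interspecies scattering length set
$\ell$.

This suggests a test of Eq.~(\ref{unitary}) that does not need the unknown finite term.
Two samples with the same $\ell$ and different ranges, both much shorter than $1/k_F$,
should have the same phase diagram once $1/a$ is displaced by
$(\pi/\ell)\ln(\Lambda_1/\Lambda_2)$. Optical speckle with a correlation length of order
$1/k_F$ or larger lies outside the range of our formulas.

\section{Conclusion}
\label{conclusion}

We have calculated the effect of weak short-ranged impurities on pairing in a dilute
Fermi gas, through the order at which the GMB correction enters. The lifetime
suppression of the polarization function is canceled by its vertex correction. The
remaining terms, dominated by scattering of the pair and the medium from the same
impurity, increase the GMB exponent by $2.44/k_F\ell$. The transition temperature, the
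tricritical point and the CC field all rise with the slope~(\ref{main2}). At unitarity
the leading logarithm of each shift is fixed by properties of the clean gas.

These results are initial slopes. Because Eq.~(\ref{section}) holds for every impurity
configuration, we expect the linear law to extend to $T_c\ll\gamma\ll E_F$, but we have
not evaluated the terms of order $\tg^2$. We make no claim for $\tg\gtrsim1$, where the
mean free path is comparable to the Fermi wavelength.

\appendix

\section{The pair susceptibility in the presence of impurities}
\label{appA}

The quantities $\chi_{\qq0}$ are the Fourier components of $\phi(\rr,\rr)$. When
integrated against a function that is smooth at the Fermi level,
$\tanh(\xi/2T)/2\xi$ is equivalent to $\theta(|\xi|-\omega_0)/2|\xi|$, with
$\omega_0=\pi T/2e^{\gamma_E}$. Writing $1/2|\xi|=1/2\xi+\theta(-\xi)/|\xi|$, we obtain
\begin{equation}
\phi(\rr,\rr)=\frac12{\rm Re}\,G(\rr,\rr;\mu)
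+\frac1\pi\int_{-\infty}^{\mu-\omega_0}dE\,\frac{{\rm Im}\,G(\rr,\rr;E)}{\mu-E}.
\label{phi}
\end{equation}
The regularization of the contact interaction removes the term $1/4\pi|\rr-\rr'|$ from
$G$. In the clean gas this leaves $G=ip/4\pi$. With $u=p/k_F$ and
$\epsilon=\omega_0/2E_F$, Eq.~(\ref{phi}) gives $\phi=N_0\LL$, where
\begin{equation}
\LL=\int_0^{1-\epsilon}\frac{2u^2\,du}{1-u^2}=\ln\frac{4E_F}{\omega_0}-2 .
\label{Lint}
\end{equation}

\medskip\noindent{\bf First order.} The Fourier transform of $-G_0^2$ gives
\begin{equation}
G^{(1)}_\qq(E)=-\frac{U_\qq}{8\pi q}\big[\pi\,\theta(q-2p)+iF(q/2p)\big]
\end{equation}
for $E>0$, and a real result for $E<0$. Insert this in Eq.~(\ref{phi}), then add and
subtract $F(x)$ times Eq.~(\ref{Lint}). The result is Eq.~(\ref{chi1}).

\medskip\noindent{\bf Clean bubble at finite momentum.} At $T=0$,
$\chi_0(r)=\pi^{-1}\int_0^\infty d\omega\,|G_0(r;\mu+i\omega)|^2$. Write
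$\sqrt{\mu+i\omega}=k_F(c+ib)$, so that $c^2=1+b^2$ and $\omega=2k_F^2bc$. Transform to
momentum space and integrate by parts up to $c=R\gg1$:
\begin{equation}
\frac{\chi_0(q)}{N_0}=\frac1x\int d(bc)\,\arctan\frac xb
=R+\int_1^R\frac{c^2\,dc}{x^2+c^2-1}+o(1)=2R-P(x)+o(1).
\end{equation}
The term $2R$ is the vacuum bubble at $q=\mu=0$, which the regularization removes. This
gives Eq.~(\ref{chi0}).

\medskip\noindent{\bf Second order.} Let $w_U=w(1+2\lambda L)$ be the form factor of
$U$. Then
\begin{equation}
\langle G^{(2)}(\rr,\rr;E)\rangle=W\int d^3r\,\hat w_U(r)\,G_0\,\partial_EG_0
=\frac{iW}{8\pi p}\int d^3r\,\hat w_U(r)\frac{e^{2ipr}}{4\pi r}
=\frac{iW}{8\pi p}\int\frac{d^3q}{(2\pi)^3}\frac{w_U(q)}{q^2-4p^2-i0}.
\label{G2}
\end{equation}

For the part $w$ we expand $e^{2ipr}$. To first order in $W$,
\begin{equation}
\langle G(\rr,\rr;E)\rangle=\frac{i\sqrt{E+E_0}}{4\pi}\left(1-\frac{\bar r}\ell\right)
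-\frac1{4\pi\ell}+O\!\left(\frac{p^2\bar r^2}{\ell}\right),\qquad
E_0=\frac1\ell\int d^3r\,\frac{\hat w(r)}r .
\label{G2expanded}
\end{equation}
The real constant refers to coincident points. It differs from the $r\to0$ limit of
Eq.~(\ref{rule1}), which holds for $r\gg\bar r$ and is the form needed in the integral
$I$. By Eq.~(\ref{phi}) the constant contributes $-1/8\pi\ell=-N_0\tg\,\pi/2$.

Apart from the band shift, the density of states is multiplied by $1-\bar r/\ell$, which
tends to one for short-ranged impurities. At fixed density its value at the Fermi level
is multiplied by $(1-\bar r/\ell)^{2/3}$. This small change matters only because it
multiplies $\LL\simeq1/\lambda$. We have now obtained the first two terms of $A$.

For the Hartree part $2\lambda L$, only the coefficient of $\LL$ is needed. The last form
of Eq.~(\ref{G2}) gives the changes of the density of states and of the density per
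spin at fixed $\mu$:
\begin{equation}
\delta N=\frac{2\lambda W}{8\pi^2k_F}\,{\rm P}\!\int\frac{d^3q}{(2\pi)^3}\frac{L(x)}{q^2-4k_F^2},
\qquad
\delta n_\sigma=\frac{2\lambda W}{16\pi^2}\int\frac{d^3q}{(2\pi)^3}\frac{L(x)F(x)}{q},
\end{equation}
where P denotes the principal value. Restoring the density changes $\delta N$ to
$\delta N-\delta n_\sigma/2E_F$. Using $(xL)'=1-xF/2$ and Eq.~(\ref{moments}) below,
\begin{equation}
\frac{\delta N-\delta n_\sigma/2E_F}{N_0}
=-\frac{2\lambda\tg}\pi\,{\rm P}\!\int_0^\infty xL\,(xF)'\,dx
=\frac{2\lambda\tg}{\pi}\int_0^\infty xF\Big(1-\frac{xF}2\Big)dx=-\frac\pi3\lambda\tg .
\end{equation}
Multiplication by $\LL$ gives the last term of $A$ in Eq.~(\ref{chi2}).

\section{Evaluation of the integrals}
\label{appB}

The function $\Phi(z)=\ln[(z+1)/(z-1)]$ is analytic in the upper half-plane and behaves
as $2/z$ at infinity. On the real axis $\Phi=F-i\pi\theta(1-|x|)$. The integrals of
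$\Phi^2$, $z^2\Phi^2-4$ and $z\Phi^3$ along that axis vanish. A primitive of $xF$ is
$x+\frac12(x^2-1)F$, so $\int_0^1xF\,dx=1$. Taking real parts, we find
\begin{equation}
\int_0^\infty\! F^2dx=\pi^2,\quad
\int_0^\infty\!(xF-2)\,dx=0,\quad
\int_0^\infty\!(x^2F^2-4)\,dx=\frac{\pi^2}3,\quad
\int_0^\infty\! xF^3dx=3\pi^2 .
\label{moments}
\end{equation}
The symmetry $F(1/x)=F(x)$ and the substitution $y=F$ give
$\int_0^\infty F^3dx/x=2\int_0^\infty y^3dy/\sinh y=\pi^4/4$. Therefore
$\int_0^\infty LF^2dx=\pi^2/2+(\pi^4/4-3\pi^2)/4$, which completes Eq.~(\ref{int1}).

\medskip\noindent{\bf The integral of $Fs$.} One has
$F(x/u)=2\int_0^\infty\sin(xy)\sin(uy)\,dy/y$. Parseval's formula then gives
$\int_0^\infty F(x)F(x/u)\,dx=\pi^2u$ for $0<u\le1$. Thus $F(x/u)-uF(x)$ is orthogonal
to $F$. Its squared norm is $\pi^2u(1-u)$, which justifies exchanging the $x$ and $u$
integrals. Only the step function in $s$ contributes, and
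\begin{equation}
2\int_0^YFs\,dx=\pi^2\int_1^YF\,dx+o(1)=2\pi^2(\ln Y+1-\ln2)+o(1).
\label{Fs}
\end{equation}

\medskip\noindent{\bf The integral of $F^2P$.} Put $c=1/\sin\alpha$ and
$b=\sqrt{c^2-1}=\cot\alpha$, so that $\Phi(ib)=-2i\alpha$. Integrating
$\Phi^2/(z^2+b^2)$ along the real axis gives
\begin{equation}
\int_0^\infty\frac{F^2\,dx}{x^2+b^2}=\frac{M(\alpha)}b,\qquad
M(\alpha)=\pi^2\alpha-2\pi\alpha^2 .
\end{equation}
For $x>Y$ we may replace $(x^2-1)F^2$ by $4$. The definition of $P$ then yields
\begin{equation}
\int_0^YF^2P\,dx=\pi^2+\lim_{R\to\infty}\int_1^Rdc
\left[\pi^2-\frac{c^2}{b}M(\alpha)-\frac4b\arctan\frac bY\right]+o(1).
\end{equation}
The first term in the bracket integrates to $\pi^2(R-1)$, and the third to
$-2\pi\ln(R/Y)+o(1)$. The second gives
$-\int_{\alpha_0}^{\pi/2}M\csc^3\alpha\,d\alpha$, with $\sin\alpha_0=1/R$. Using
$2\csc^3\alpha=(\csc\alpha)''+\csc\alpha$ and integrating twice by parts,
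\begin{equation}
\int_{\alpha_0}^{\pi/2}\frac{M\,d\alpha}{\sin^3\alpha}
=\pi^2R+\frac{\pi^2}2-3\pi-2\pi\ln2R+\frac12\int_0^{\pi/2}\frac{M\,d\alpha}{\sin\alpha}+o(1).
\end{equation}
The standard integrals $\int_0^{\pi/2}\alpha\csc\alpha\,d\alpha=2\beta(2)$ and
$\int_0^{\pi/2}\alpha^2\csc\alpha\,d\alpha=2\pi\beta(2)-\frac72\zeta(3)$ show that the
remaining integral term equals $-\pi^2\beta(2)+\frac72\pi\zeta(3)$. The dependence on
$R$ cancels, leaving
\begin{equation}
\int_0^YF^2P\,dx=2\pi\ln2Y+3\pi-\frac{\pi^2}2+\pi^2\beta(2)-\frac72\pi\zeta(3)+o(1).
\label{F2P}
\end{equation}
Subtracting Eq.~(\ref{F2P}) from Eq.~(\ref{Fs}) and dividing by $\pi$ gives
Eq.~(\ref{int2}).

\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, J. Phys. Chem. Solids {\bf 11}, 26 (1959).
\bibitem{GMB} L. P. Gor'kov and T. K. Melik-Barkhudarov, Sov. Phys. JETP {\bf 13}, 1018 (1961).
\bibitem{Heiselberg} H. Heiselberg, C. J. Pethick, H. Smith, and L. Viverit, Phys. Rev. Lett. {\bf 85}, 2418 (2000).
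\bibitem{Pisani} L. Pisani, A. Perali, P. Pieri, and G. C. Strinati, Phys. Rev. B {\bf 97}, 014528 (2018).
\bibitem{Taillat} P.-L. Taillat and H. Kurkjian, arXiv:2607.07041.
\bibitem{Beane} S. R. Beane, R. C. Farrell, and C. P. Shotwell, arXiv:2610.20434.
\bibitem{YuYin} Z.-Q. Yu and L. Yin, Phys. Rev. A {\bf 82}, 013605 (2010).
\bibitem{CC} B. S. Chandrasekhar, Appl. Phys. Lett. {\bf 1}, 7 (1962); A. M. Clogston, Phys. Rev. Lett. {\bf 9}, 266 (1962).
\bibitem{Sarma} G. Sarma, J. Phys. Chem. Solids {\bf 24}, 1029 (1963); K. Maki and T. Tsuneto, Prog. Theor. Phys. {\bf 31}, 945 (1964).
\bibitem{CRG} H. Caldas, S. Rufo, and M. A. R. Griffith, arXiv:2203.11388.
\bibitem{ZW} M. E. Zhitomirsky and M. B. Walker, Phys. Rev. Lett. {\bf 80}, 5413 (1998); Eq.~(13) of arXiv:cond-mat/9802055.
\bibitem{AS} D. S. Antonenko and M. A. Skvortsov, JETP Lett. {\bf 112}, 428 (2020); arXiv:2009.06763.
\bibitem{Orso} G. Orso, Phys. Rev. Lett. {\bf 99}, 250402 (2007).
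\bibitem{Han} L. Han and C. A. R. S\'a de Melo, New J. Phys. {\bf 13}, 055012 (2011).
\bibitem{Palestini} F. Palestini and G. C. Strinati, Phys. Rev. B {\bf 88}, 174504 (2013).
\bibitem{Iskin} M. Iskin, arXiv:2512.11073.
\bibitem{Mermin} K. L. Kliewer and R. Fuchs, Phys. Rev. {\bf 181}, 552 (1969); N. D. Mermin, Phys. Rev. B {\bf 1}, 2362 (1970).
\bibitem{C0} B. Shapiro, Phys. Rev. Lett. {\bf 83}, 4733 (1999); B. A. van Tiggelen and S. E. Skipetrov, Phys. Rev. E {\bf 73}, 045601(R) (2006).
\bibitem{Braaten} E. Braaten and L. Platter, Phys. Rev. Lett. {\bf 100}, 205301 (2008).
\bibitem{Hofmann} D. T. Son and E. G. Thompson, Phys. Rev. A {\bf 81}, 063634 (2010); J. Hofmann, Phys. Rev. A {\bf 84}, 043603 (2011).
\bibitem{Tan} S. Tan, Ann. Phys. (N.Y.) {\bf 323}, 2952 (2008); {\bf 323}, 2971 (2008).
\bibitem{Pierce} M. Pierce, X. Leyronas, and F. Chevy, Phys. Rev. Lett. {\bf 123}, 080403 (2019).
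\bibitem{Navon} N. Navon, S. Nascimb\`ene, F. Chevy, and C. Salomon, Science {\bf 328}, 729 (2010); F. Chevy and C. Mora, Rep. Prog. Phys. {\bf 73}, 112401 (2010).
\bibitem{Gavish} U. Gavish and Y. Castin, Phys. Rev. Lett. {\bf 95}, 020401 (2005).
\end{thebibliography}

\end{document}
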